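\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\POut}{\mathrm{SPOut}}
\newcommand{\Who}{\mathrm{Wh}^0_\Gamma}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{teoInt}{Theorem}
\renewcommand{\theteoInt}{\Alph{teoInt}}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Living subcomplexes and Sigma invariants of actions with a strong fundamental domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ act on a contractible complex with a finite strong fundamental domain. We give a necessary and sufficient condition for a character to lie in the homological, or the homotopical, Sigma invariants of $G$, provided that on each stabilizer it either vanishes or lies in the corresponding invariant. This gives the ``dense or empty'' alternative for the homological invariants with no symmetry assumption. We show that the homotopical alternative is false in general, and true for pure symmetric outer automorphism groups of right-angled Artin groups. We also compute all the homological invariants of the Artin groups that satisfy the $K(\pi,1)$-conjecture and have no even label greater than $2$, and we give a counterexample to the $\Sigma^1$-conjecture for Artin groups.
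\end{abstract}

\maketitle

\section{Introduction}

The Sigma invariants $\Sigma^n(G,\Z)$ and $\Sigma^n(G)$ are open subsets of the character sphere $S(G)$. They decide which subgroups above $G'$ are of type $\FP_n$ and $\mathrm{F}_n$. A standard way to place a character in them is to let $G$ act on a highly connected complex and examine the stabilizers. Meier, Meinert and VanWyk \cite{MMV} used this method in their computation for right-angled Artin groups (RAAGs); see also \cite{BG}. Ershov and Zaremsky \cite{EZ} used it to show that each $\Sigma^n$ of a McCool group is dense or empty. Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez P\'erez \cite{AEM} then studied this alternative in the following setting.

\medskip
\noindent{\bf Hypothesis (*)}: $G$ acts admissibly on a contractible CW-complex $X$, the cell stabilizers $G_\sigma$ are of type $\FP_\infty$, and a finite subcomplex $W$ contains exactly one cell of each orbit.
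\medskip

Here $W\cong X/G$ is a retract of $X$, so it is contractible. We always assume $S(G)\neq\emptyset$ and $n\geq1$. In homotopical statements we assume that the stabilizers are of type $\mathrm{F}_\infty$. Let $X_\sing$ and $W_\sing$ consist of the cells with non-trivial stabilizer, and put
\[
\Omega_\sigma=\{[\chi]\in S(G)\mid [\chi|_{G_\sigma}]\in\Sigma^n(G_\sigma,\Z)\},\qquad
\Omega^t_\sigma=\{[\chi]\in S(G)\mid [\chi|_{G_\sigma}]\in\Sigma^n(G_\sigma)\}.
\]
The main theorem of \cite{AEM} assumes that $\Omega_\sigma$ is dense for all $\sigma\in W_\sing$. It states that $\Sigma^n(G,\Z)$ is dense if $W_\sing$ is $(n-1)$-acyclic, and that otherwise $\Sigma^n(G,\Z)\cap-\Sigma^n(G,\Z)=\emptyset$. A homotopical version is proved there when $W_\sing$ is simply connected. Three questions remain. Is $\Sigma^n(G,\Z)$ itself empty in the second case? What happens to characters that kill some non-trivial stabilizer? Can simple connectivity be removed? We answer all three.

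Given a character $\chi\neq0$, call a cell $\sigma$ \emph{dead} if $\chi(G_\sigma)=0$ and \emph{living} otherwise. The living cells form a $G$-subcomplex $X_\chi$. We also set
\[
X[t]=\bigcup_{\chi(g)\geq t}gW\qquad(t\in\R).
\]
We call $\chi$ \emph{$n$-tame} if $[\chi|_{G_\sigma}]\in\Sigma^{n-\dim\sigma}(G_\sigma,\Z)$ for every living cell of dimension at most $n$. We call it \emph{homotopically $n$-tame} if the same holds with the homotopical invariants. Nothing is required of the dead cells.

\begin{teoInt}\label{A}
Let $G\curvearrowright X$ satisfy Hypothesis (*).
\begin{itemize}
\item[(i)] If $\chi$ is $n$-tame, then
\[
[\chi]\in\Sigma^n(G,\Z)\iff X_\chi\text{ is $(n-1)$-acyclic}\iff X[0]\text{ is $(n-1)$-acyclic}.
\]
\item[(ii)] If $\chi$ is homotopically $n$-tame, then $[\chi]\in\Sigma^n(G)$ if and only if $X[0]$ is $(n-1)$-connected.
\end{itemize}
\end{teoInt}

The acyclicity of $X_\chi$ was known to be sufficient \cite[Theorem 3.2]{MMV}, so the new part of (i) is the converse. Tameness cannot be dropped (Remark \ref{rem:tame}). Let $X_\infty$ be the subcomplex of cells whose stabilizer has infinite image in $G_{\rm ab}$.

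\begin{teoInt}\label{B}
Let $G\curvearrowright X$ satisfy Hypothesis (*).
\begin{itemize}
\item[(i)] Assume that $\Omega_\sigma$ is dense for every cell of $X_\infty$. If $X_\infty$ is $(n-1)$-acyclic, then $\Sigma^n(G,\Z)$ is dense and $G$ maps onto $\Z$ with kernel of type $\FP_n$. Otherwise $\Sigma^n(G,\Z)$ is empty. If $\Omega_\sigma$ is dense for all $\sigma\in W_\sing$, the first case occurs exactly when $W_\sing$ is $(n-1)$-acyclic.
\item[(ii)] Assume that every character is $n$-tame, as happens when the stabilizers are virtually polycyclic. Then $S(G)-\Sigma^n(G,\Z)$ is a finite union of rationally defined great subspheres.
\end{itemize}
\end{teoInt}

The homotopical alternative depends on more than $W_\sing$. Consider the condition

\medskip
\noindent{\bf (R)}: $W_\sing$ is a retract of $\bigcup_{g\neq1}gW$.

\begin{teoInt}\label{C}
Consider actions as in Hypothesis (*) with $\Omega^t_\sigma$ dense for all $\sigma\in W_\sing$.
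\begin{itemize}
\item[(i)] If \textup{(R)} holds, then $\Sigma^n(G)$ is dense when $W_\sing$ is $(n-1)$-connected, and empty otherwise.
\item[(ii)] Without \textup{(R)} the alternative fails. For each $\mathcal E\subseteq\{\pm1\}^2$ there are such an action and elements $x,y\in G$, independent in $G_{\rm ab}$, with the following property for all $n\geq2$. The open quadrant
\[
\{[\chi]\mid\epsilon_1\chi(x)>0,\ \epsilon_2\chi(y)>0\}
\]
meets $\Sigma^n(G)$ in a dense subset if $(\epsilon_1,\epsilon_2)\in\mathcal E$, and is disjoint from $\Sigma^n(G)$ otherwise. The pair $(W,W_\sing)$ is the same for all $\mathcal E$, and $W_\sing$ is acyclic but not simply connected.
\end{itemize}
\end{teoInt}

For example, if $\mathcal E=\{(1,1),(-1,-1)\}$, then $G$ fibers homotopically in every degree although $\Sigma^2(G)$ is not dense.

Our first application is to the pure symmetric outer automorphism group $\POut(A_\Gamma)$ of a RAAG. Part (i) below was known for free groups \cite{EZ}, and in homological form in general \cite{AEM}. Part (ii) was known for $n=1$ \cite{DW}.

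\begin{teoInt}\label{D}
Let $G=\POut(A_\Gamma)\neq1$, and let $\Who$ be the $\Gamma$-Whitehead poset with its minimum removed.
\begin{itemize}
\item[(i)] $\Sigma^n(G)$ is dense if $|\Who|$ is $(n-1)$-connected, and empty otherwise.
\item[(ii)] A class $[\chi]$ lies in $\Sigma^n(G,\Z)$ if and only if the living subcomplex of the McCullough--Miller complex $\mathrm{MM}_\Gamma$ is $(n-1)$-acyclic. The complement of $\Sigma^n(G,\Z)$ is a finite union of rationally defined great subspheres.
\end{itemize}
\end{teoInt}

For Artin groups the criterion becomes a finite one. Let $A$ be an Artin group with standard generating set $S$, and let $L$ be the simplicial complex of spherical subsets of $S$. Write $L_U$ for the full subcomplex on $U\subseteq S$, and put $S_\chi=\{s\in S\mid\chi(s)\neq0\}$.

\begin{teoInt}\label{E}
\begin{itemize}
\item[(i)] Assume that $A$ satisfies the $K(\pi,1)$-conjecture and has no even label greater than $2$. Then $[\chi]\in\Sigma^n(A,\Z)$ if and only if $L_{S_\chi\cup T}$ is $(n-1)$-acyclic for every spherical $T\subseteq S-S_\chi$, including $T=\emptyset$. With arbitrary labels, the same holds for each $\chi$ such that $\chi(Z(A_T))\neq0$ for every spherical $T$ meeting $S_\chi$.
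\item[(ii)] If $A$ is of FC type, then $\Sigma^n(A)$ is dense when $L$ is $(n-1)$-connected, and empty otherwise.
\item[(iii)] The $\Sigma^1$-conjecture fails for an Artin group with four generators and labels $2,2,4,4,4,6$.
\end{itemize}
\end{teoInt}

A proof of the $K(\pi,1)$-conjecture for all Artin groups has been announced in \cite{OAI}; we keep it as a hypothesis. Part (i) extends the homological computation of \cite{MMV}. A sufficient link condition for Artin groups, with partial converses, is in \cite{EM}, and graph products of cyclic groups are treated in \cite{E2}. We do not know whether (ii) holds for all Artin groups, and we do not list the subspheres in Theorem \ref{D}.

{\bf Structure of the paper.} Section \ref{sec:pre} collects the results we quote. Section \ref{sec:main} proves Theorems \ref{A}, \ref{B} and \ref{C}(i), and Section \ref{sec:ex} constructs the examples of Theorem \ref{C}(ii). Sections \ref{sec:out} and \ref{sec:artin} contain the applications.

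\section{Sigma invariants and known results}\label{sec:pre}

Let $G$ be of type $\FP_\infty$, or of type $\mathrm F_\infty$ in homotopical statements. Under Hypothesis (*) this follows from the same property of the stabilizers \cite{Br}. The sphere $S(G)$ consists of the non-zero characters $\chi:G\to\R$ up to positive scalars. The class $[\chi]$ lies in $\Sigma^n(G,\Z)$ if $\Z$ is of type $\FP_n$ over the monoid ring of $\{g\mid\chi(g)\geq0\}$. Both invariants equal $S(G)$ in degree $0$.

We use the following facts from \cite{BR,Re}. The invariants are open, $\Sigma^1(G)=\Sigma^1(G,\Z)$, and
\begin{equation}\label{eq:hur}
\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G,\Z)\qquad(n\geq2).
\end{equation}
The kernel of $\chi:G\twoheadrightarrow\Z$ is of type $\FP_n$ if and only if $[\pm\chi]\in\Sigma^n(G,\Z)$, and of type $\mathrm F_n$ if and only if $[\pm\chi]\in\Sigma^n(G)$.

The \emph{Novikov ring} $\Lambda$ of $(G,\chi)$ consists of the formal sums $\sum n_gg$, $n_g\in\Z$, that have finitely many non-zero terms with $\chi(g)\leq t$ for each $t$. If $\mu\in\Z G$ is supported where $\chi>0$, then $1-\mu$ is a unit of $\Lambda$. In particular $g-1$ is a unit whenever $\chi(g)\neq0$.

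\begin{teo}[Sikorav's criterion; {\cite[Theorem 5.3]{Fi}}]\label{sik}
$[\chi]\in\Sigma^n(G,\Z)$ if and only if $\Tor_i^{\Z G}(\Lambda,\Z)=0$ for all $i\leq n$.
\end{teo}

A \emph{model} for $G$ is a $1$-connected free $G$-CW-complex $E$ of dimension at most $2$ with finitely many orbits of cells. Give its vertices heights $f$ with $f(gv)=\chi(g)+f(v)$. Let $E_{\geq t}$ be the largest subcomplex whose vertices have height at least $t$. A decreasing family of spaces $(Y_t)$ is \emph{essentially $1$-connected} if for each $t$ there is $u\leq t$ such that $Y_t$ lies in one component of $Y_u$ and all loops of $Y_t$ are null-homotopic in $Y_u$.

\begin{teo}[Renz \cite{Re}; see {\cite[Section 2.1]{EZ}}]\label{renz}
For any model $E$, we have $[\chi]\in\Sigma^2(G)$ if and only if $(E_{\geq t})$ is essentially $1$-connected. In that case there is a model with $E_{\geq t}$ $1$-connected for all $t\in\chi(G)$.
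\end{teo}

\begin{teo}[Meinert; {\cite[Theorem 3.2]{MMV}}]\label{mei}
Let $Y$ be an $(n-1)$-connected $G$-CW-complex with cocompact $n$-skeleton. Assume that $\chi(G_\sigma)\neq0$ and $[\chi|_{G_\sigma}]\in\Sigma^{n-\dim\sigma}(G_\sigma)$ for all cells of dimension at most $n$. Then $[\chi]\in\Sigma^n(G)$.
\end{teo}

\begin{lem}[{\cite[Lemma 2.1]{MMV2}}]\label{centre}
If $G$ is of type $\mathrm F_\infty$ and $\chi(Z(G))\neq0$, then $[\chi]\in\Sigma^n(G)$ for all $n$.
\end{lem}

\section{The living subcomplex and Sigma invariants}\label{sec:main}

Assume Hypothesis (*) and fix $\chi\neq0$. A dead cell $g\sigma$, with $\sigma\in W$, has a well-defined \emph{level} $\chi(g)$. Its boundary lies in $gW$, so it consists of living cells and of dead cells \emph{of the same level}. This is the key use of the strong fundamental domain.

A living cell lies in $gW$ for elements $g$ with $\chi(g)$ arbitrarily large. Hence $X[t]$ is the union of $X_\chi$ and the dead cells of level at least $t$. The cellular chain complex $C_*(X,X_\chi)$ is therefore graded by levels, and
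\begin{equation}\label{eq:levels}
H_i(X,X_\chi)=\bigoplus_{c\in\chi(G)}H_i^c,\qquad H_i(X,X[t])=\bigoplus_{c<t}H_i^c.
\end{equation}
The group $G$ permutes the summands $H^c_i$ transitively. As $X$ is contractible, $X_\chi$ is $(n-1)$-acyclic if and only if $X[0]$ is, and then so is every $X[t]$.

Let $N=\bigoplus_{c\in\chi(G)}N_c$ be a $\Z G$-module that is graded, in the sense that $gN_c=N_{c+\chi(g)}$. Let $\widehat N\subseteq\prod_cN_c$ consist of the families with finitely many non-zero entries below each bound. The functor $N\mapsto\widehat N$ is exact, and $\widehat N=0$ only if $N=0$.

\begin{prop}\label{nov}
If $\chi$ is $n$-tame, then $\Tor_i^{\Z G}(\Lambda,\Z)\cong\widehat{H_i(X,X_\chi)}$ for all $i\leq n$.
\end{prop}

\begin{proof}
For a bounded complex $C$ of $\Z G$-modules, let $\mathbb H_*(C)$ be the homology of the derived tensor product $\Lambda\otimes^{\mathbb L}_{\Z G}C$. There is a spectral sequence
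\[
E^1_{p,q}=\Tor_q^{\Z G}(\Lambda,C_p)\Rightarrow\mathbb H_{p+q}(C).
\]
Since $X$ is contractible, $\mathbb H_*(C_*(X))=\Tor_*^{\Z G}(\Lambda,\Z)$.

Let $\sigma$ be a living $p$-cell, $p\leq n$. Let $\Lambda_\sigma\subseteq\Lambda$ be the Novikov ring of $G_\sigma$, and let $P$ be a free $\Z G_\sigma$-resolution of $\Z$. By tameness and Theorem \ref{sik}, $\Lambda_\sigma\otimes_{\Z G_\sigma}P$ is exact in degrees at most $n-p$. It is a complex of free modules, so it has a chain contraction in these degrees. The contraction survives extension of scalars to $\Lambda$. Thus $\Tor_q^{\Z G}(\Lambda,\Z[G/G_\sigma])=0$ for $q\leq n-p$, and so
\[
\mathbb H_i(C_*(X_\chi))=0\qquad(i\leq n).
\]

Now let $\sigma\in W$ be dead, and take $P$ finitely generated in each degree. Then $\Z G\otimes_{\Z G_\sigma}P$ is a graded resolution of $\Z[G/G_\sigma]$ by finitely generated free modules. The natural map $\Lambda\otimes_{\Z G}N\to\widehat N$ is an isomorphism for such free modules. By exactness of completion, it is an isomorphism for $N=\Z[G/G_\sigma]$, and the higher $\Tor$ groups of this module vanish. The differential of $C_*(X,X_\chi)$ preserves levels, so
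\[
\mathbb H_i(C_*(X,X_\chi))=H_i\big(\widehat{C_*(X,X_\chi)}\big)=\widehat{H_i(X,X_\chi)}.
\]
The long exact sequence of the pair gives the result.
\end{proof}

The passage to the group $\widetilde G$ in the next proof is in the spirit of Meinert's work on $\Sigma^2$ of quotient groups; see \cite[Appendix A]{EZ}.

\begin{prop}\label{two}
Assume that $\chi$ is homotopically $2$-tame and that $X_\chi$ is non-empty and connected. Then $[\chi]\in\Sigma^2(G)$ if and only if $X[0]$ is simply connected.
\end{prop}

\begin{proof}
All the $X[t]$ are connected by (\ref{eq:levels}). Put $K=\pi_1(X_\chi)$.

\smallskip\noindent\underline{Step 1}: a free complex over $X$. Rebuild the Borel construction using classifying spaces with finite skeleta for the stabilizers \cite[Section 6.1]{Ge}, and take the $2$-skeleton of its universal cover. This gives a model $E$ and a $G$-map $E\to X$. Each cell of $E$ lies over a cell of $X$, equivariantly. The cells over a subcomplex $Y$ form a subcomplex $E(Y)$, and $E(Y)\to Y$ induces isomorphisms on $\pi_0$ and $\pi_1$.

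\smallskip\noindent\underline{Step 2}: improving the living part. The group $\widetilde G=\pi_1(E(X_\chi)/G)$ is a finitely presented extension of $G$ by $K$. It acts cocompactly on the universal cover of $X_\chi$, and its cell stabilizers project isomorphically onto those of $G$. By Theorem \ref{mei}, the pullback of $\chi$ lies in $\Sigma^2(\widetilde G)$.

Take a model $\widetilde M$ for $\widetilde G$ as in the last sentence of Theorem \ref{renz}, and put $M=\widetilde M/K$. This is a free $G$-complex. For $t\in\chi(G)$, the subcomplex $M_{\geq t}=\widetilde M_{\geq t}/K$ is connected and $\pi_1(M_{\geq t})\to\pi_1(M)=K$ is an isomorphism.

The universal cover of $E(X_\chi)$ is a free $\widetilde G$-complex of dimension at most $2$, so it has a cellular $\widetilde G$-map to $\widetilde M$. This descends to a $G$-map $\phi:E(X_\chi)\to M$ that is an isomorphism on $\pi_1$. Put
\[
E'=M\cup_\phi E,\qquad E'[t]=M\cup_\phi E(X[t]).
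\]
By van Kampen's theorem, $E'$ is a model for $G$, and $\pi_1(E'[t])\cong\pi_1(X[t])$ compatibly with inclusions. Extend the heights from $M$ to $E'$.

\smallskip\noindent\underline{Step 3}: comparing filtrations. Each cell of $E'-M$ lies over a dead cell, so it has a level. There are finitely many orbits of cells. Hence there is $b$ such that, for a cell of level $c$, all vertices of the smallest subcomplex containing it have heights in $[c-b,c+b]$. Therefore
\[
M\cup E'_{\geq t+b}\subseteq E'[t]\subseteq M\cup E'_{\geq t-b}.
\]
Moreover $M\cap E'_{\geq t}=M_{\geq t}$. By Step 2 and van Kampen's theorem, for $t\in\chi(G)$ the inclusion $E'_{\geq t}\subseteq M\cup E'_{\geq t}$ induces isomorphisms on $\pi_0$ and on $\pi_1$ at every base point. By Theorem \ref{renz}, $[\chi]\in\Sigma^2(G)$ if and only if $(X[t])$ is essentially $1$-connected.

\smallskip\noindent\underline{Step 4}: end of the proof. If $X[0]$ is simply connected, then so are its translates $X[t]$, $t\in\chi(G)$, and we are done. Conversely, assume that $(X[t])$ is essentially $1$-connected. Then all loops of $X_\chi$ are null-homotopic in one fixed $X[u]$. After translating by a suitable element of $G$, they are null-homotopic in $X[0]$. Thus $\pi_1(X[0])\cong\pi_1(X[0]/X_\chi)$. The space $X/X_\chi$ is simply connected and is a wedge with one summand for each level. Its subwedge $X[0]/X_\chi$ is a retract of it, so it is simply connected too.
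\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (i) follows from Theorem \ref{sik}, Proposition \ref{nov} and (\ref{eq:levels}). It contains the case $n=1$ of (ii). Let $n\geq2$. By (i), each of the two conditions in (ii) implies that $X_\chi$ is non-empty and connected. Now apply (\ref{eq:hur}), part (i), Proposition \ref{two} and the Hurewicz theorem.
\end{proof}

\begin{rem}\label{rem:tame}
Let $G=F(a,b)\times\langle z\rangle$ act on the join of the Bass--Serre tree of $\langle a\rangle*\langle b\rangle$ with the discrete set $\langle z\rangle$. Then $W$ is a triangle and $W_\sing$ is its boundary. If $\chi$ is non-zero on $a,b,z$, then $[\chi]\in\Sigma^2(G)$ by Lemma \ref{centre}, although $X_\chi$ retracts onto a circle. Tameness fails only at the vertices with stabilizer $F(a,b)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Each $\Omega_\sigma$ is open. So the finite intersection $\Omega$ of the $\Omega_\sigma$, for $\sigma$ in $W\cap X_\infty$, is open and dense. Every $[\chi]\in\Omega$ is $n$-tame and has $X_\chi=X_\infty$. By Theorem \ref{A}, $\Omega$ is contained in $\Sigma^n(G,\Z)$ if $X_\infty$ is $(n-1)$-acyclic, and is disjoint from it otherwise. In the first case $\Omega\cap-\Omega$ contains a rational point, which gives the map onto $\Z$. In the second case $\Sigma^n(G,\Z)$ is open and misses a dense set, so it is empty.

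If $\Omega_\sigma$ is dense for all $\sigma\in W_\sing$, then $X_\infty=X_\sing$. The last claim follows from
\[
H_i(X,X_\sing)=\Z G\otimes H_i(W,W_\sing).
\]

(ii) Let $[\chi]\notin\Sigma^n(G,\Z)$, and let $\mathbb S$ be the subsphere of characters that vanish on $G_\sigma$ for every $\chi$-dead $\sigma\in W$. Outside finitely many proper subspheres, the points of $\mathbb S$ have the same living cells as $\chi$. By Theorem \ref{A} they lie in the complement of $\Sigma^n(G,\Z)$. This complement is closed, so it contains $\mathbb S$. Since $W$ is finite, only finitely many $\mathbb S$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
The set $\Omega^t=\bigcap_{\sigma\in W_\sing}\Omega^t_\sigma$ is open and dense. Each $[\chi]\in\Omega^t$ is homotopically $n$-tame and has $X_\chi=X_\sing$. In particular $X$ is obtained from $X[0]$ by attaching copies of $W$ along $W_\sing$. If $W_\sing$ is $(n-1)$-connected, then $(W,W_\sing)$ and $(X,X[0])$ are $n$-connected. So $X[0]$ is $(n-1)$-connected, and $\Omega^t\subseteq\Sigma^n(G)$.

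Conversely, if $\Sigma^n(G)\neq\emptyset$, then it contains some $[\chi]\in\Omega^t$. For $0<t\in\chi(G)$, the complex $X[t]$ is $(n-1)$-connected by Theorem \ref{A}, and
\[
W_\sing\subseteq X[t]\subseteq\bigcup_{g\neq1}gW.
\]
By (R), $W_\sing$ is a retract of $X[t]$, so it is $(n-1)$-connected.
\end{proof}

\begin{lem}\label{R}
Condition \textup{(R)} holds in each of the following cases.
\begin{itemize}
\item[(i)] $G$ has a well-order, starting with $1$, such that $gW\cap\bigcup_{h<g}hW$ is contractible for all $g\neq1$.
\item[(ii)] $X$ is a subdivision of a \textup{CAT(0)} cube complex, $W$ is the union of the cubes containing a vertex $v$, and $W_\sing$ is the union of their faces not containing $v$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $g\neq1$ we have $gW\cap W\subseteq W_\sing$. So $\bigcup_{g\neq1}gW$ is built from $W_\sing$ by attaching the $gW$, in order, along the given contractible subcomplexes. A contractible subcomplex of $gW$ is a retract of $gW$, so the retraction extends at each step.

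(ii) Geodesics towards $v$ define a continuous map from $X-\{v\}$ to a small sphere around $v$. Its restriction to $W_\sing$ is a homeomorphism, and $v\notin gW$ for $g\neq1$.
\end{proof}

\section{Failure of the homotopical alternative}\label{sec:ex}

In this section we prove Theorem \ref{C}(ii). As in \cite{BB}, an acyclic complex that is not simply connected separates the two kinds of invariants. The new feature is a family of relations in the fundamental group that propagate triviality only in prescribed directions.

\subsection{An action of a free group}
A finitely presented group with $H_1=H_2=0$ is the fundamental group of a finite acyclic complex. Indeed, $H_2$ of a presentation complex is free and spherical by Hopf's theorem, so it can be killed by attaching $3$-cells. Let $(B,b)$ be such a complex for $P=\mathrm{SL}_2(\mathbb F_5)$.

Thompson's group $V$ is finitely presented and simple \cite{CFP}, and acyclic \cite{SW}. It contains a non-abelian free group and the permutational wreath products $V\wr S_k$. By the Kaloujnine--Krasner embedding it therefore contains every finitely generated virtually free group.

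Let $D_0$ be a circle with two vertices $o,o'$ and two edges $e_x,e_y$ from $o$ to $o'$. Put $\gamma=e_x\bar e_y$, where a bar reverses a path. For each $\epsilon\in\{\pm1\}^2$, attach a copy $B_\epsilon\times[0,1]$ of $B\times[0,1]$ by identifying $b\times[0,1]$ with $e_x$. The resulting complex $D_1$ has
\[
\pi_1(D_1,o)=\langle\gamma\rangle*\mathop{\ast}_\epsilon P_\epsilon,\qquad P_\epsilon\cong P.
\]
This group is virtually free, so it embeds in $V$. Using a mapping cylinder, we obtain a finite acyclic complex $D\supseteq D_1$ with $\pi_1(D)=V$ such that $\pi_1(D_1)\to\pi_1(D)$ is injective.

Let $F$ be the free group on $x,y$, and fix $\mathcal E\subseteq\{\pm1\}^2$. For $\epsilon\in\mathcal E$ put
\[
u_\epsilon=x^{\epsilon_1},\qquad v_\epsilon=y^{\epsilon_2},\qquad h_\epsilon=v_\epsilon u_\epsilon v_\epsilon^{-1}u_\epsilon^{-1},\qquad H_\epsilon=\langle h_\epsilon\rangle.
\]
For $\epsilon\notin\mathcal E$ put $H_\epsilon=1$. Assign a subgroup $F_d\leq F$ to each point $d\in D$ as follows:
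\begin{itemize}
\item $F$ at $o$ and $o'$;
\item $\langle x\rangle$ on the interior of $e_x$, and $\langle y\rangle$ on the interior of $e_y$;
\item $H_\epsilon$ on $(B_\epsilon-b)\times\{0,1\}$;
\item the trivial group elsewhere.
\end{itemize}
Let $Z$ be the quotient of $F\times D$ in which $(m,d)\sim(m',d)$ when $m^{-1}m'\in F_d$. Then $F$ acts on $Z$ with strong fundamental domain $D$. Triangulate $D$ compatibly with these data and subdivide barycentrically, so that $Z$ is a flag simplicial complex.

Let $\widehat Z$ be obtained from $Z$ by attaching a cone on $mD$ for each $m\in F$. For a character $\chi$ of $F$, let $\widehat Z[t]$ be the union of $Z$ and the cones with $\chi(m)\geq t$.

We now compute $\pi_1(Z,o)$. Put $Z_i=F\cdot D_i$. The graph $Z_0$ is the suspension of the vertex set of the Bass--Serre tree of $\langle x\rangle*\langle y\rangle$. The edges of that tree are indexed by $F$, so $\Phi=\pi_1(Z_0,o)$ is free on the loops $\gamma_m=m\gamma$, $m\in F$.

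For each $\epsilon$ and each coset $c\in F/H_\epsilon$, let $\Theta_c\subseteq Z_0$ be the union of the edges $me_x$, $m\in c$. These edges are distinct because $H_\epsilon\cap\langle x\rangle=1$. The complex $Z_1$ is obtained from $Z_0$ by attaching a copy of $B\times\Theta_c$ along $b\times\Theta_c$ for each pair $(\epsilon,c)$. We omit $\epsilon$ from the notation. Writing $R_c=\pi_1(\Theta_c,o)\leq\Phi$, we get
\begin{equation}\label{eq:Z1}
\pi_1(Z_1)=\langle\Phi,\ P_c\mid[P_c,R_c]=1\text{ for all }c\rangle,\qquad P_c\cong P.
\end{equation}
If $\epsilon\notin\mathcal E$, then $R_c=1$. If $\epsilon\in\mathcal E$, then $R_c$ is generated by the loops
\begin{equation}\label{eq:z}
z_m=(me_x)\,\overline{(mhe_x)}=\gamma_m\,\gamma_{mv}^{-1}\,\gamma_{mvu}\,\gamma_{mvuv^{-1}}^{-1}\qquad(m\in c).
\end{equation}
The second equality uses that $u$ fixes $e_x$ and $v$ fixes $e_y$.

Finally, $\pi_1(Z)$ is obtained from $\pi_1(Z_1)$ by attaching a copy $V_m$ of $V$ for each $m\in F$. It is attached along the map $\pi_1(D_1)\to\pi_1(Z_1)$ given by $\gamma\mapsto\gamma_m$ and $P_\epsilon\mapsto P_{mH_\epsilon}$. In particular the images of the $V_m$ generate $\pi_1(Z)$.

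\begin{lem}\label{Zcontr}
$\widehat Z$ is contractible.
\end{lem}

\begin{proof}
The cones kill all the $V_m$, so $\widehat Z$ is simply connected. As $B$ is acyclic, $H_*(Z_1,Z_0)=0=H_*(D_1,D_0)$. Hence $H_*(Z,Z_1)=\bigoplus_mH_*(D,D_1)$ is concentrated in degree $2$. The boundary map sends its natural basis to the basis $\{\gamma_m\}$ of $H_1(Z_1)=H_1(Z_0)$. So $Z$ is acyclic. The cones are attached along acyclic subcomplexes, so $\widehat Z$ is acyclic too.
\end{proof}

\begin{lem}\label{Zhalf}
Assume $\chi(x)\chi(y)\neq0$, and let $\eta$ be the pair of signs of $\chi(x),\chi(y)$. If $\eta\in\mathcal E$, then every $\widehat Z[t]$ is simply connected. If $\eta\notin\mathcal E$, then $\widehat Z[0]$ is not simply connected.
\end{lem}

\begin{proof}
Let $\eta\in\mathcal E$ and $\delta=\min(\chi(u_\eta),\chi(v_\eta))>0$. Suppose that $V_m$ dies in $\pi_1(\widehat Z[t])$ whenever $\chi(m)\geq s$; this holds for $s=t$. Take $m$ with $\chi(m)\geq s-\delta$. In (\ref{eq:z}) for $\epsilon=\eta$, the last three factors are trivial. So $\gamma_m$ commutes with $P_{mH_\eta}$ in $\pi_1(\widehat Z[t])$. But $\gamma$ does not commute with $P_\eta$ in the simple group $V$. Hence $V_m$ dies. By induction all the $V_m$ die.

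Now let $\eta\notin\mathcal E$. Let $\overline\Phi$ be the free group obtained from $\Phi$ by killing the $\gamma_m$ with $\chi(m)\geq0$, and let $\overline R_c$ be the image of $R_c$. Since $H_\epsilon\leq F'$, the character $\chi$ is constant on each coset $c$. Let $\Pi$ be the tree of groups obtained by amalgamating $P_c\times\overline R_c$ to $\overline\Phi$ along $\overline R_c$, for all $c$ with $\chi(c)<0$. By (\ref{eq:Z1}), $\pi_1(\widehat Z[0])$ is obtained from $\Pi$ by attaching the $V_m$ with $\chi(m)<0$.

Fix such an $m$. We claim that $\langle\gamma_m\rangle\cap\overline R_c=1$ for each $c=mH_\epsilon$. This is clear if $\epsilon\notin\mathcal E$. Otherwise $\epsilon\neq\eta$, so some $w\in\{v,vuv^{-1}\}$ has $\chi(w)<0$. As $h$ is cyclically reduced, the elements
\[
mh^i,\quad mh^iv,\quad mh^ivu,\quad mh^ivuv^{-1}\qquad(i\in\Z)
\]
are pairwise distinct. Retract $\overline\Phi$ onto the free factor with basis $\{\gamma_{mh^iw}\mid i\in\Z\}$. This kills $\gamma_m$ and sends the generators $z_{mh^i}$ of $\overline R_c$ to the free basis $\gamma_{mh^iw}^{-1}$. So the retraction is injective on $\overline R_c$, and the claim follows.

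By the claim, reduced words in $\langle\gamma\rangle*\mathop{\ast}_\epsilon P_\epsilon$ map to reduced words in the tree of groups $\Pi$. So each $V_m$ with $\chi(m)<0$ is attached along a subgroup that embeds on both sides. Hence $\Pi\neq1$ embeds in $\pi_1(\widehat Z[0])$.
\end{proof}

\subsection{The group}
Let $A$ be the RAAG on the $1$-skeleton of $Z$, and let $G=A\rtimes F$; this is a graph-wreath product in the sense of \cite{KM}. A character of $G$ is given by arbitrary values on $x$, $y$ and the vertices of $D$.

A point $z\in Z$ lies in an open simplex $\mu_0<\dots<\mu_k$ of the barycentric subdivision of $Z$. Put $\mu(z)=\mu_0$, and let $A_z$ be the free abelian subgroup of $A$ generated by the vertices of $\mu(z)$. For $z\in\widehat Z-Z$ put $A_z=1$. Let $X$ be the quotient of $A\times\widehat Z$ in which $(a,z)\sim(a',z)$ when $a^{-1}a'\in A_z$. The group $G$ acts by
\[
am\cdot[a',z]=[a\,m(a'),mz].
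\]
The cone $W$ on the barycentric subdivision of $D$ is a strong fundamental domain, and $W_\sing=D$. The stabilizer of $z\in D$ is $A_z\times F_z$, which is of type $\mathrm F_\infty$.

\begin{lem}\label{wedge}
For $a\in A$ let $Y_a$ be a subcomplex with $Z\subseteq Y_a\subseteq\widehat Z$. Then $\bigcup_a[a,Y_a]$ has fundamental group $\mathop{\ast}_a\pi_1(Y_a)$. Moreover $X$ is contractible.
\end{lem}

\begin{proof}
This is the usual chamber argument for right-angled buildings. Well-order $A$ compatibly with syllable length. For $a\neq1$, let $I(a)$ be the set of vertices whose powers can end a reduced syllable word for $a$. By the normal form theorem \cite{Gr}, $I(a)$ is a non-empty simplex of $Z$. By the same theorem, $aA_z$ contains an element shorter than $a$ if $\mu(z)$ meets $I(a)$, and otherwise $a$ is its unique shortest element.

So $[a,Y_a]$ meets the earlier pieces in the order complex of the simplices of $Z$ that meet $I(a)$. The map $\mu\mapsto\mu\cap I(a)$ shows that this complex is contractible. Both claims follow by induction, using van Kampen's theorem for the first and Lemma \ref{Zcontr} for the second.
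\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
The action satisfies Hypothesis (*). Let $\mathcal U\subseteq S(G)$ be the dense open set of characters that are non-zero on $x$, $y$ and every vertex of $D$. By Lemma \ref{centre}, $\mathcal U\subseteq\Omega^t_\sigma$ for all $\sigma\in W_\sing$ and all $n$.

Let $[\chi]\in\mathcal U$. Then $X_\chi=X_\sing$ is acyclic because $D$ is, so $X[0]$ is acyclic. Furthermore
\[
X[0]=\bigcup_{a\in A}\big[a,\widehat Z[-\chi(a)]\big].
\]
By Lemmas \ref{Zhalf} and \ref{wedge}, $X[0]$ is simply connected if and only if the pair of signs of $\chi(x),\chi(y)$ lies in $\mathcal E$. By Theorem \ref{A}, this is equivalent to $[\chi]\in\Sigma^n(G)$ for any $n\geq2$. Since $\mathcal U$ is dense and $\Sigma^n(G)$ is open, the result follows.
\end{proof}

\section{Pure symmetric automorphisms of right-angled Artin groups}\label{sec:out}

Let $G=\POut(A_\Gamma)$ be the group of outer automorphisms of $A_\Gamma$ that preserve the conjugacy class of each standard generator. By \cite[Theorems A and B]{AM}, $G$ acts on the contractible complex $X=\mathrm{MM}_\Gamma$ with free abelian stabilizers. The realization $W$ of the $\Gamma$-Whitehead poset is a strong fundamental domain. The stabilizers embed in $G_{\rm ab}$, and $W_\sing=|\Who|$ \cite[Section 5]{AEM}. The translates $gW$ are the closed stars of the \emph{nuclear} vertices, which form one free orbit.

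We also need the form in which contractibility is proved in \cite[Section 7]{AM}, following \cite{MM}. The nuclear vertices are well-ordered, starting with the base one, so that the star of every later nuclear vertex meets the union of the preceding stars in a contractible subcomplex.

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{centre}, every character is homotopically $n$-tame, and $\Omega^t_\sigma$ is the complement of a proper subsphere for each $\sigma\in W_\sing$. The well-order gives (R) by Lemma \ref{R}(i). So (i) follows from Theorem \ref{C}(i), and (ii) from Theorems \ref{A} and \ref{B}(ii).
\end{proof}

\section{Artin groups}\label{sec:artin}

Let $A$ be an Artin group on the finite set $S$, with standard parabolic subgroups $A_J$, $J\subseteq S$. We refer to \cite{Pa} for background. The Deligne complex $X$ is the realization of the poset of cosets $gA_T$ with $T$ spherical. The realization $W$ of the poset of spherical subsets is a strong fundamental domain, and $W_\sing\cong L$. The stabilizer of a simplex $T_0<\dots<T_k$ is $A_{T_0}$, which is of type $\mathrm F_\infty$.

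Assume the $K(\pi,1)$-conjecture for $A$. Then $X$ is contractible \cite{CD}, so Hypothesis (*) holds. The conjecture also holds for every $A_J$ \cite{GP}.

\subsection{A decomposition of the group ring}
The next result is an analogue for Artin groups of Davis's decomposition for Coxeter groups \cite{Da}. The linear algebra in Step 2 follows the distributivity criterion in \cite[Chapter 1, Section 7]{PP}.

\begin{prop}\label{dec}
There are non-zero free abelian groups $M_T\leq\Z A$, indexed by the spherical subsets $T\subseteq S$, with the following property. For every $J\subseteq S$, the projection $\Z A\to\Z[A/A_J]$ kills $M_T$ if $T\cap J\neq\emptyset$, and it induces an isomorphism
\[
\bigoplus_{T\cap J=\emptyset}M_T\cong\Z[A/A_J].
\]
\end{prop}

\begin{proof}
For disjoint $J,U\subseteq S$, let $B(J,U)$ be the cochain complex with $\Z[A/A_{J\cup U'}]$ in degree $|U'|$ for each $U'\subseteq U$. Its differential is the signed sum of the projections. Write $H^i(J,U)$ for its cohomology. Thus $H^0(J,U)$ consists of the elements of $\Z[A/A_J]$ that vanish in $\Z[A/A_{J\cup\{s\}}]$ for all $s\in U$.

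\smallskip\noindent\underline{Step 1}: $H^i(\emptyset,U)=0$ for $i>0$, and also for $i=0$ if $U$ is not spherical. The Salvetti complex of $A_J$ is an aspherical, $\pi_1$-injective subcomplex of that of $A$. The chains of its preimage in the universal cover form a free resolution $P(J)$ of $\Z[A/A_J]$. It has one basis element $e_T$ of degree $|T|$ for each spherical $T\subseteq J$. The inclusions $P(J)\subseteq P(J')$ lift the projections.

So $B(\emptyset,U)$ is quasi-isomorphic to the total complex of the cube $(P(J))_{J\subseteq U}$, with $P_q(J)$ in degree $|J|-q$. In the direction of the cube, the copies of $\Z Ae_T$ are indexed by the sets $J$ with $T\subseteq J\subseteq U$. They form an exact complex unless $T=U$. The remaining term $\Z Ae_U$ has degree $0$ and occurs only if $U$ is spherical.

\smallskip\noindent\underline{Step 2}: the decomposition. For $s\notin J\cup U$, the complex $B(J,U\cup\{s\})$ is the mapping fibre of $B(J,U)\to B(J\cup\{s\},U)$. By Step 1 and induction on $|J|$, we get $H^i(J,U)=0$ for all $i>0$. Hence there are exact sequences
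\begin{equation}\label{eq:ses}
0\to H^0(J,U\cup\{s\})\to H^0(J,U)\to H^0(J\cup\{s\},U)\to0.
\end{equation}
In particular $H^0(\emptyset,T)\to H^0(S-T,T)$ is onto for every $T\subseteq S$. The target is a subgroup of a free abelian group, so we may choose $M_T\leq H^0(\emptyset,T)$ mapping isomorphically onto it. Then $M_T$ vanishes in $\Z[A/A_J]$ whenever $T$ meets $J$. By Step 1, $M_T=0$ unless $T$ is spherical. By (\ref{eq:ses}) and downward induction on $|J\cup U|$, the natural map
\[
\bigoplus_{U\subseteq T\subseteq S-J}M_T\to H^0(J,U)
\]
is an isomorphism. Now take $U=\emptyset$.

\smallskip\noindent\underline{Step 3}: $M_T\neq0$ for spherical $T$. Let $\xi=\sum_w(-1)^{\ell(w)}\tilde w$, where $w$ runs over the finite Coxeter group on $T$ and $\tilde w\in A$ is the positive lift of a reduced word. Pairing $w$ with $ws$ shows that $\xi\in\Z A(s-1)$ for each $s\in T$. So $\xi\in H^0(\emptyset,T)$. The $\tilde w$ lie in distinct cosets of $A_{S-T}$, since this is true in the Coxeter quotient. So $\xi$ has non-zero image in $H^0(S-T,T)\cong M_T$.
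\end{proof}

\begin{proof}[Proof of Theorem \ref{E}(i) and (ii)]
For spherical $T\neq\emptyset$, the square $\Delta_T^2$ of the Garside element is a non-trivial positive word that is central in $A_T$. Suppose that there is no even label greater than $2$. Then the generators of each irreducible component of $T$ are conjugate. If $T$ meets $S_\chi$, it follows that $\chi(\Delta_{T'}^2)\neq0$ for some component $T'$. So the first claim of (i) is a special case of the second.

Under the hypothesis of the second claim, $\chi$ is $n$-tame by Lemma \ref{centre}. For $U\subseteq S$, let $W^U\subseteq W$ be the order complex of the spherical sets that meet $U$. The map $T\mapsto T\cap U$ shows that $W^U\simeq L_U$. The complex $C_*(X,X_\chi)$ has one summand $\Z[A/A_{T_0}]$ for each simplex $T_0<\dots<T_k$ with $T_0\cap S_\chi=\emptyset$. Its differentials are signed projections. Proposition \ref{dec} therefore gives
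\[
C_*(X,X_\chi)\cong\bigoplus_TM_T\otimes C_*(W,W^{S_\chi\cup T}),\qquad
H_i(X,X_\chi)\cong\bigoplus_TM_T\otimes\widetilde H_{i-1}(L_{S_\chi\cup T}).
\]
Each $M_T$ is free and non-zero, and $S_\chi\cup T$ only depends on $T-S_\chi$. So (i) follows from Theorem \ref{A}.

For (ii), the character sending all generators to $1$ is non-zero on each $\Delta_T^2$. So each $\Omega^t_\sigma$, $\sigma\in W_\sing$, contains the complement of a proper subsphere. In FC type, the natural cubical structure on $X$ is CAT(0) \cite[Theorem 4.3.5]{CD}. Now apply Lemma \ref{R}(ii) to the vertex $A_\emptyset$, and Theorem \ref{C}(i).
\end{proof}

\subsection{Even labels and the $\Sigma^1$-conjecture}
With even labels, a character need not be tame. Call an edge $\{s,t\}$ of the defining graph \emph{dead} if its label is even and greater than $2$, and $\chi(s)=-\chi(t)\neq0$. The \emph{living subgraph} is obtained from the full subgraph on $S_\chi$ by deleting the dead edges. The $\Sigma^1$-conjecture predicts that $[\chi]\in\Sigma^1(A)$ if and only if the living subgraph is connected and dominating; see \cite{AK,E1,EM}.

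The following proposition proves Theorem \ref{E}(iii). To our recollection, the same group appears in \cite{Ko} as a case that the method used there does not decide.

\begin{prop}
Let $A$ have generators $u,u',v,v'$ and labels
\[
m_{uu'}=m_{vv'}=2,\qquad m_{uv}=m_{uv'}=m_{u'v}=4,\qquad m_{u'v'}=6.
\]
Let $\chi(u)=\chi(u')=1$ and $\chi(v)=\chi(v')=-1$. Then $[\chi]\in\Sigma^1(A)$, although the living subgraph consists of two disjoint edges.
\end{prop}

\begin{proof}
Let $I$ be the augmentation ideal of $\Z A$. We have $\Lambda\otimes_{\Z A}\Z=0$, and $\Tor_1^{\Z A}(\Lambda,\Z)$ is the kernel of $\Lambda\otimes_{\Z A}I\to\Lambda$. By Theorem \ref{sik}, in degree $1$ where only finite generation is needed, it suffices to show that this map is injective.

Put $dg=1\otimes(g-1)$, so that $d(gh)=dg+g\,dh$. The module $\Lambda\otimes_{\Z A}I$ is generated by the four elements $f_s=(s-1)^{-1}ds$, $s\in S$, and each of them maps to $1$. So it is enough to prove that they coincide.

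The relation $uu'=u'u$ gives $(u-1)(u'-1)(f_u-f_{u'})=0$, so $f_u=f_{u'}$. Likewise $f_v=f_{v'}$. Put $f=f_u-f_v$, and consider the derivation $\delta(g)=dg-(g-1)f_v$. For $s\in\{u,u'\}$ and $t\in\{v,v'\}$ we have $\delta(s)=(s-1)f$ and $\delta(t)=0$.

Write $m_{st}=2k$ and $N_{st}=1+st+\dots+(st)^{k-1}$. Since $(st)^k$ commutes with $t$, we get $(t-1)\delta((st)^k)=0$. Therefore
\begin{equation}\label{eq:N}
N_{st}(s-1)f=\delta((st)^k)=0.
\end{equation}

The four elements $N_{st}$ generate $\Z[\ker\chi]$ as a left ideal. Indeed, let $e$ be the class of $1$ in the quotient module. Each of $uv$, $uv'$, $u'v$ sends $e$ to $-e$. Hence so does
\[
u'v'=(u'v)(uv)^{-1}(uv'),
\]
and then $0=N_{u'v'}e=e-e+e=e$.

So $\sum\lambda_{st}N_{st}=1$ for some $\lambda_{st}\in\Z[\ker\chi]$. By (\ref{eq:N}) we have $(1-\mu)f=0$, where $\mu=\sum\lambda_{st}N_{st}\,s$. The element $\mu$ is supported on $\chi^{-1}(1)$, so $1-\mu$ is a unit of $\Lambda$. Thus $f=0$.
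\end{proof}

\end{document}
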